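\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}
\title{{\bf On the perturbative regime and an exact discrete spectrum for the Regge-Wheeler equation up to the de Sitter horizon}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear gravitational perturbations of both parities in the static patch of de Sitter spacetime. A real discrete spectrum requires a wall, but Dirichlet and conformal walls are known to be unstable near the cosmological horizon. We introduce a covariant boundary condition that fixes the induced metric rescaled by a power of the Brown-York energy density. For every radius of the wall, we prove that the field is a sum of harmonic oscillators with positive energy, whose frequencies are the roots of an elementary equation. The metric perturbation is bounded in an orthonormal frame for all times and all frequencies, uniformly as the wall approaches the horizon. In that limit one discrete branch survives in the proper time of the wall, and we compute it in closed form. We also show that, in a natural class of boundary conditions, large cavities with these properties require a condition of this form.
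\end{abstract}

\section{Introduction}

Now that gravitational waves (GW) are observed \cite{ligo}, their behavior in the presence of a positive cosmological constant $\Lambda=3H^2$ has more than formal interest. The simplest setting is the static patch of de Sitter spacetime, where both parities reduce to the Regge-Wheeler equation \cite{RW,KI}. Bini, Esposito and Geralico \cite{BEG} found that the metric functions of this formalism become unbounded at the cosmological horizon.

Viaggiu \cite{V} then made two proposals. The first is that, in the tortoise coordinate, the coordinate components of an axial perturbation can stay small up to the horizon when $|\omega|\geq H$ (we set $c=1$). The second is a real discrete spectrum, which would let gravitons behave as quantum oscillators. It is obtained by truncating the Taylor series of the potential and imposing the boundary conditions of a harmonic oscillator. As we recall in section 3, the untruncated equation has no such modes, so a wall is needed.

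One can simply require the Regge-Wheeler function to vanish on a sphere \cite{box}, but this does not determine the motion of the wall. Geometric conditions that do determine it meet a serious obstacle. If the induced metric is fixed (Dirichlet condition), large de Sitter cavities are unstable \cite{AKMS}. If the conformal class and the mean curvature are fixed \cite{And}, there are growing modes \cite{AGM}, also near the horizon \cite{SH}. In flat space such modes persist for the generalized conformal conditions of \cite{LSW} and make the problem ill-posed \cite{LRSW}. Stability has recently been obtained for umbilic walls \cite{umb}, but a static sphere in de Sitter spacetime is never umbilic. We know of no geometric condition that has been shown to give a unique and stable linear evolution at every radius up to the horizon.

This paper supplies one. Let $\gamma_{ij}$ be the induced metric of a wall at radius $R$, and let $\varepsilon$ be the sum of its two spacelike principal curvatures. Up to a constant factor, $\varepsilon$ is the Brown-York energy density in its rest frame \cite{BY}. With a bar denoting background values, we impose
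\begin{equation}
\varepsilon^{-2/s}\,\gamma_{ij}=\bar\varepsilon^{\,-2/s}\,\bar\gamma_{ij},\qquad 0<s\leq1.
\label{bc}
\end{equation}
The use of $\varepsilon$ as boundary data goes back to the microcanonical action of \cite{BY}. The idea of rescaling the metric by a power of a curvature is taken from \cite{LSW}, where the mean curvature is used.

We strengthen both proposals of \cite{V}. First, we prove the bound (\ref{bound}) for the orthonormal components of the perturbation. It covers both parities and all frequencies, and it is uniform in time and as $R\to1/H$. Second, for every $0<R<1/H$ we obtain a complete, real and discrete spectrum (\ref{quant}) with no truncation, together with its horizon limit (\ref{limit}). We also prove that, for $HR>1/\sqrt2$, the form of (\ref{bc}) is forced at the linear level within a class containing the Dirichlet, conformal and generalized conformal conditions.

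Section 2 derives the equations in the bulk and on the wall. Section 3 shows where the usual boundary conditions fail. Section 4 treats (\ref{bc}) and establishes the perturbative regime, and section 5 computes the spectrum. Section 6 collects the conclusions.

\section{Perturbation equations}

We use the signature $(-+++)$ and write $x$ for the tortoise coordinate $r_*$:
\begin{equation}
ds^2=f(-dt^2+dx^2)+r^2\Omega_{AB}d\theta^Ad\theta^B,\qquad Hr=\tanh Hx,\qquad f=1-H^2r^2.
\label{metric}
\end{equation}
A dot is $\partial_t$ and a prime is $\partial_x$, so that $r'=f$ and $f'=-2H^2rf$. The cavity is $r\leq R$, or $x\leq X$, and $F=f(R)$. The indices $a,b$ and the operators $\nabla_a,\Box$ refer to the $(t,x)$ part of (\ref{metric}). On the unit sphere, $D_A$ is the covariant derivative and $Y=Y_{\ell m}$ is a real normalized harmonic. We put
\[
Y_A=D_AY,\qquad S_A=\epsilon_A{}^BY_B,\qquad \lambda=\ell(\ell+1),\qquad 2n=\lambda-2.
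\]

We take the following standard reduction from \cite{RW,KI}. For $\ell=0,1$, a solution of the linearized Einstein equations that is smooth at the center has the form $\mathcal L_\xi g$. For $\ell\geq2$, the solutions are $\mathcal L_\xi g$ plus an axial part
\begin{equation}
h_{tA}=(rZ)'S_A,\qquad h_{xA}=r\dot ZS_A,
\label{ax}
\end{equation}
and a polar part
\begin{equation}
h_{ab}=\left(\nabla_a\nabla_b-\tfrac12g_{ab}\Box\right)(rZ)\,Y,\quad
h_{AB}=r^2KY\Omega_{AB},\quad K=\tfrac12(\Box+2H^2)(rZ).
\label{pol}
\end{equation}
Each parity has its own function $Z(t,x)$, subject to the Regge-Wheeler equation
\begin{equation}
\ddot Z+LZ=0,\qquad L=-\partial_x^2+V,\qquad V=\frac{\lambda f}{r^2}=\frac{\lambda H^2}{\sinh^2Hx}.
\label{rw}
\end{equation}
Up to a numerical factor, $n\lambda ZY/r^3$ is the radial-radial component of the magnetic (axial) or electric (polar) Weyl tensor. Hence, for a smooth perturbation, $\phi=\sum_{\ell m}ZY/r$ is smooth and $Z=O(x^{\ell+1})$. We call such $Z$ regular. Conversely, (\ref{ax}) and (\ref{pol}) are smooth at the center when $\phi$ is. Using (\ref{rw}) in (\ref{pol}), we find $h_{tt}=h_{xx}=PY$, with
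\begin{equation}
K=Z'+\frac{\lambda Z}{2r},\qquad P=r\ddot Z+Z'+\frac{\lambda fZ}{2r},\qquad rK'-P=nZ'.
\label{KP}
\end{equation}

In a cavity, only vectors $\xi$ tangent to the wall generate gauge transformations. On the wall we write $\xi=TY\partial_t+\zeta Y\partial_r+UY^A\partial_A$ in the polar case and $\xi=US^A\partial_A$ in the axial case. The displacement $\zeta(t)$ is thus an additional unknown. The polar variation of the induced metric is
\begin{eqnarray}
&&\delta\gamma_{tt}=(P+2H^2R\zeta-2F\dot T)Y,\qquad \delta\gamma_{tA}=(R^2\dot U-FT)Y_A,\nonumber\\
&&\delta\gamma_{AB}=(R^2K+2R\zeta)Y\Omega_{AB}+2R^2UD_AY_B,
\label{gp}
\end{eqnarray}
and the axial variation is
\begin{equation}
\delta\gamma_{tA}=\left[(rZ)'+R^2\dot U\right]S_A,\qquad \delta\gamma_{AB}=2R^2UD_{(A}S_{B)}.
\label{ga}
\end{equation}

All the conditions we consider fix the conformal class: in suitable coordinates on the wall, $\gamma=e^{\Psi}\bar\gamma$. Write $\Psi=\psi(t)Y$. For $\ell\geq2$, the trace-free part of $\delta\gamma_{AB}$ gives $U=0$. In the axial case, what remains is
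\begin{equation}
RZ'+FZ=0\qquad\mbox{at }x=X.
\label{axbc}
\end{equation}
In the polar case we get $T=0$, $K+2\zeta/R=\psi$ and $P+2H^2R\zeta=-F\psi$. By (\ref{KP}), these are
\begin{equation}
\zeta=\frac R2(\psi-K),\qquad
\psi=-R\ddot Z-FZ'-(2F-1)\frac{\lambda Z}{2R}\qquad\mbox{at }x=X.
\label{W1}
\end{equation}

One more scalar condition is needed. The background extrinsic curvature $\mathcal K^i{}_j$ has the eigenvalue $\kappa_0=-H^2R/\sqrt F$ along $\partial_t$ and the double eigenvalue $\sqrt F/R$ along the sphere. Since $\kappa_0$ is simple, it depends smoothly on the metric. So does the scalar $\varepsilon=\mathcal K-\kappa_0$, where $\mathcal K=\mathcal K^i{}_i$, and to first order $\varepsilon=\mathcal K^A{}_A$. Axial perturbations do not change it, by parity. For the surface $r=R+\zeta Y$ in the metric perturbed by (\ref{pol}), we have $g^{rr}=f-PY$ and, to first order,
\[
\varepsilon=\left.\sqrt{f-PY}\left(\frac2r+Y\partial_rK\right)\right|_{r=R+\zeta Y}+\frac{\lambda\zeta Y}{R^2\sqrt F}.
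\]
The last term is minus the Laplacian, on the sphere of radius $R$, of the proper displacement. From now on we drop the factor $Y$ in scalar variations. Since $\partial_r(2\sqrt f/r)=-2/(r^2\sqrt f)$,
\begin{equation}
R\sqrt F\,\delta\varepsilon=RK'-P+\frac{2n\zeta}R=n\left(\psi-\frac{\lambda Z}{2R}\right).
\label{de}
\end{equation}
The second equality uses (\ref{KP}) and (\ref{W1}). The first also holds for $\ell=0,1$, with $K=P=0$.

The scalar curvature $\mathcal R$ of $\gamma$ varies as $\delta\mathcal R=-\bar{\mathcal R}\Psi-2\Box_{\bar\gamma}\Psi$, with $\bar{\mathcal R}=2/R^2$. The Gauss equation reads $\mathcal R=2\kappa_0\varepsilon+\varepsilon^2/2+6H^2$ to first order. These two relations give
\begin{equation}
\frac{FR^2}2\delta\mathcal R=R^2\ddot\psi+F(\lambda-1)\psi,\qquad
2RF^{3/2}\delta\mathcal K=R\sqrt F\,\delta\varepsilon+\frac{FR^2}2\delta\mathcal R.
\label{dK}
\end{equation}
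Now impose any smooth relation between $\Psi$, $\varepsilon$, $\mathcal K$ and $\mathcal R$ that holds on the background and has a nontrivial linearization. By (\ref{de}) and (\ref{dK}), that linearization is
\begin{equation}
\alpha\,n\left(\psi-\frac{\lambda Z}{2R}\right)+\beta\left[R^2\ddot\psi+F(\lambda-1)\psi\right]+\nu\psi=0,
\label{W2}
\end{equation}
with real constants $(\alpha,\beta,\nu)\neq0$ independent of $\ell$. The Dirichlet condition is $(0,0,1)$. The generalized conformal condition, which fixes $|\det\gamma|^p\mathcal K$, is $(1,1,6pF(3F-1))$, and $p=0$ is the conformal one. Condition (\ref{bc}) says that $\varepsilon=e^{s\Psi/2}\bar\varepsilon$, so it is $(1,0,-sF)$.

\section{Range of validity of the usual boundary conditions}

Suppose first that there is no wall, and consider a nonzero regular mode with real frequency $\omega$. If $\omega\neq0$, then $Z=c_+e^{i\omega x}+c_-e^{-i\omega x}+o(1)$ with $(c_+,c_-)\neq0$, because $V$ is integrable at infinity. If $\omega=0$, then $Z''=VZ$ shows that $|Z|$ increases. In neither case does $Z$ vanish at the horizon. The levels of \cite{V} therefore belong to the truncated potential $\lambda(x^{-2}-H^2/3+H^4x^2/15)$ only. Its minimum lies at $Hx=15^{1/4}$, outside the range $Hx\ll1$ of the expansion, whereas $V$ is monotonic.

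We turn to the polar modes in a cavity, with $\ell\geq2$. Put $z=\omega^2R^2$. Let $Z$ solve $LZ=\omega^2Z$ with $x^{-\ell-1}Z\to1$ at the center; this solution is entire in $z$. Define $y(z)=RZ'(X)/Z(X)$. Green's identity gives
\begin{equation}
{\rm Im}\,y=-\frac{{\rm Im}\,z}{R|Z(X)|^2}\int_0^X|Z|^2dx,\qquad
\frac{dy}{dz}=-\frac1{RZ(X)^2}\int_0^XZ^2dx.
\label{green}
\end{equation}
For $z\leq0$, both $Z$ and $Z'$ are positive. The function $G=e^{|\omega|x}\sinh^{\ell+1}Hx$ then satisfies
\[
\frac{G'}G=|\omega|+\frac{\ell+1}r,\qquad
\frac{G''}G=\left(|\omega|+\frac{\ell+1}r\right)^2-\frac{(\ell+1)f}{r^2}\geq V+|\omega|^2=\frac{Z''}Z.
\]
Thus $G'Z-GZ'$ is nondecreasing. It vanishes at $x=0$, and so
\begin{equation}
0<y(z)\leq\ell+1+\sqrt{-z}\qquad(z\leq0).
\label{ybound}
\end{equation}

Equation (\ref{W1}) becomes
\begin{equation}
R\psi=M(z)Z(X),\qquad M(z)=z-Fy(z)-\left(F-\tfrac12\right)\lambda.
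\label{M}
\end{equation}
If $\alpha\neq0$ we normalize $\alpha=1$, and (\ref{W2}) becomes
\begin{equation}
M(z)(N-\beta z)=\frac{n\lambda}2,\qquad N=n+\nu+\beta F(\lambda-1).
\label{disp}
\end{equation}
Two checks are available. The equation $M=0$ is the Dirichlet condition (2.42)--(2.44) of \cite{AKMS} for four-dimensional de Sitter spacetime. For $H=0$, $R=1$ and $(\alpha,\beta,\nu)=(1,1,12p)$, equation (\ref{disp}) is equation (3.22) of \cite{LRSW}, whose master variable is $Z/r^3$.

Let $HR>1/\sqrt2$, that is $F<1/2$. Set $z=-\tau\lambda$ with $\tau>0$ fixed. By (\ref{ybound}), $M$ is continuous for $z<0$, and $M/\lambda\to\frac12-F-\tau$ as $\ell\to\infty$. If $\alpha=0$, every zero of $M$ gives a mode with $\psi=0$, and the limit changes sign at $\tau_0=\frac12-F>0$. If $\alpha=1$ and $\beta<0$, then
\[
\frac1{\lambda^2}\left[M(z)(N-\beta z)-\frac{n\lambda}2\right]\to(F+\tau)\left[\frac{\beta-1}2-\beta(F+\tau)\right],
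\]
which changes sign at $\tau_0=\frac12-F-\frac1{2\beta}>0$. In both cases the intermediate value theorem gives, for all large $\ell$, a mode that grows at the rate $(1+o(1))\sqrt{\tau_0}\,\ell/R$. This includes the instability of large Dirichlet cavities found in \cite{AKMS}.

The case $\alpha=1$, $\beta>0$ contains all the generalized conformal conditions. Here we use the Regge-Wheeler energy, completed by a wall term:
\begin{eqnarray}
E&=&\frac12\int_0^X\left(\dot Z^2+Z'^2+VZ^2\right)dx\nonumber\\
&&+\frac1F\left[\frac R2\dot Z^2+\frac{(2F-1)\lambda}{4R}Z^2+\psi Z-\frac R{n\lambda}\left(\beta R^2\dot\psi^2+N\psi^2\right)\right]_{x=X}.
\label{E}
\end{eqnarray}
The first line has time derivative $\dot ZZ'|_X$. In $\dot E$, the coefficient of $\dot Z$ then vanishes by (\ref{W1}) and that of $\dot\psi$ by (\ref{W2}). Hence $E$ is conserved, for any $\beta$.

For $\beta>0$, equation (\ref{disp}) is the fixed point equation
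\[
z=\Phi(z),\qquad \Phi(z)=\frac1\beta\left(N-\frac{n\lambda}{2M(z)}\right).
\]
A fixed point at a pole of $M$ also gives a mode, with $Z(X)=0$. By (\ref{green}), ${\rm Im}\,M\geq{\rm Im}\,z$ in the upper half plane. So $\Phi$ maps that half plane into itself, and $\Phi\to N/\beta$ as $z\to i\infty$.

We apply the Denjoy-Wolff theorem \cite{Sh}. It states that a holomorphic self-map of the half plane, other than the identity, has at most one fixed point. If it has none, then some $z_*\in\mathbb R\cup\{\infty\}$ is fixed in the sense of nontangential limits, and for finite $z_*$ the angular derivative there is at most $1$.

An interior fixed point gives an exponentially growing mode. Otherwise $z_*$ is finite, by the limit just found. Since $\Phi$ is meromorphic, it is analytic at $z_*$, and (\ref{green}) and (\ref{M}) give
\[
\frac{d\Phi}{dz}(z_*)=\frac{n\lambda}{2\beta R^2\psi^2}\left[Z(X)^2+\frac FR\int_0^XZ^2dx\right]\leq1.
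\]
Evaluating (\ref{E}) at $t=0$ on the solution $(Z,\psi)\,\omega^{-1}\sin\omega t$, read as $(Z,\psi)\,t$ if $\omega=0$, we obtain
\[
E=\frac12\int_0^XZ^2dx+\frac R{2F}Z(X)^2-\frac{\beta R^3\psi^2}{n\lambda F}\leq0.
\]
This alternative holds for every $\ell\geq2$ and every radius. Collecting the cases, we have proved the following.

\medskip\noindent{\it For $1/\sqrt2<HR<1$, a condition (\ref{W2}) admits an exponentially growing mode or a nonzero mode of non-positive energy, unless $(\alpha,\beta,\nu)$ is proportional to $(1,0,-sF)$ for some real $s$.}

\section{Perturbative equations with the energy density condition}

From now on we impose (\ref{bc}), so that $R\sqrt F\,\delta\varepsilon=sF\psi$ with $0<s\leq1$.

We begin with $\ell=0,1$, where $h=\mathcal L_\xi g$, and use (\ref{gp}), (\ref{ga}) and the first equality in (\ref{de}). For $\ell=0$ we have $\psi=2\zeta/R$ and $-\psi=sF\psi$. Hence $\zeta=0$ and $T$ is constant. For axial $\ell=1$, $U$ is constant. For polar $\ell=1$ we have $n=0$, so $s\neq0$ forces $\psi=0$. Since $D_AY_B=-Y\Omega_{AB}$, this leaves
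\[
\zeta=RU,\qquad FT=R^2\dot U,\qquad \ddot U=H^2U.
\]
The allowed values of $\xi$ on the wall thus form a space of dimension $1+3+6=10$. The ten Killing fields of de Sitter spacetime give elements of this space. These are independent, because a Killing field that vanishes on a hypersurface is zero. After subtracting a Killing field, $\xi$ therefore vanishes on the wall, and these multipoles are pure gauge. For $s=0$, by contrast, the dipole displacement would be an arbitrary function of time. This is why we do not simply fix $\varepsilon$.

For $\ell\geq2$ we have $n-sF>1$, and (\ref{W2}) gives
\begin{equation}
\psi=\frac n{n-sF}\,\frac{\lambda Z}{2R}.
\label{psi}
\end{equation}
Thus $\psi$ and $\zeta$ are determined by $Z$. Inserting (\ref{psi}) in (\ref{W1}) and recalling (\ref{axbc}), we can write both parities in the form
\begin{equation}
\rho\ddot Z+Z'+\frac\mu RZ=0\qquad\mbox{at }x=X,
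\label{wall}
\end{equation}
where
\begin{equation}
\mbox{axial: }\ \rho=0,\ \ \mu=F;\qquad
\mbox{polar: }\ \rho=\frac RF,\ \ \mu=\lambda+\frac{s\lambda}{\lambda-2-2sF}.
\label{mu}
\end{equation}
In the polar case $\lambda<\mu\leq\lambda+3$ at every radius. A Dirichlet wall has instead $\mu=\lambda(1-1/(2F))$. The term that destabilizes it near the horizon is cancelled by (\ref{psi}).

The time derivative in (\ref{wall}) is handled by adding a boundary term to the scalar product, as in \cite{WF}; see also \cite{AKMS}. We define
\begin{equation}
\langle u,v\rangle=\int_0^Xuv\,dx+\rho\,u(X)v(X),\quad
Q(u,v)=\int_0^X(u'v'+Vuv)\,dx+\frac\mu Ru(X)v(X).
\label{forms}
\end{equation}
The Hilbert space is $L^2(0,X)$ in the axial case and $L^2(0,X)\oplus\mathbb R$ in the polar case. The domain of $Q$ consists of the functions with $u'\in L^2$ and $u(0)=0$. Since $0<V\leq\lambda/x^2$ and $\mu>0$, Hardy's inequality shows that $Q(u,u)$ is equivalent to $\int u'^2dx$. The domain is dense and compactly embedded in the Hilbert space. Hence there is an orthonormal basis $Z_k$, $k\geq0$, with
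\[
Q(Z_k,\cdot)=\omega_k^2\langle Z_k,\cdot\rangle,\qquad 0<\omega_0\leq\omega_1\leq\cdots\to\infty.
\]
Integration by parts shows that $e^{i\omega_kt}Z_k$ solves (\ref{rw}) and (\ref{wall}). The behavior $x^{-\ell}$ at the center is excluded by the domain, so $Z_k$ is regular and each eigenvalue is simple.

For any regular solution of (\ref{rw}) and (\ref{wall}), the coefficient $q_k=\langle Z,Z_k\rangle$ obeys $\ddot q_k=-Q(Z,Z_k)=-\omega_k^2q_k$. Therefore
\begin{equation}
Z=\sum_kq_k(t)Z_k(x),\qquad
E=\frac12\langle\dot Z,\dot Z\rangle+\frac12Q(Z,Z)=\frac12\sum_k\left(\dot q_k^2+\omega_k^2q_k^2\right).
\label{osc}
\end{equation}
In the polar case this $E$ coincides with (\ref{E}). The amplitudes $a_k=(q_k^2+\dot q_k^2/\omega_k^2)^{1/2}$ are constant in time.

As stressed in \cite{BEG,V}, control of $Z$ is not enough: the metric itself must stay small. We measure it by $|h|$, the largest component in a static orthonormal frame. Each index $t$ or $x$ then costs a factor $f^{-1/2}$, so (\ref{ax}) and (\ref{pol}) are unsuitable near the horizon. We change gauge, working at first with finite sums of modes.

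In the axial case let $W=-\sum_k\dot q_k\omega_k^{-2}Z_k$, so that $\dot W=Z$ and $LW=-\dot Z$. We add to (\ref{ax}) the term $\mathcal L_\xi g$ with $\xi=-r^{-2}(rW)'S^A\partial_A$. This removes $h_{tA}$, as in \cite{AKMS}. Using $r^2[r^{-2}(rW)']'=rW''-2fW/r$, we are left with
\begin{equation}
h_{xA}=-\frac{2nf}rWS_A,\qquad h_{AB}=-2(rW)'D_{(A}S_{B)}.
\label{axg}
\end{equation}
In the polar case let $\eta=(1+\mu-\lambda)/2$, which lies in $(\frac12,2]$. We add to (\ref{pol}) the term $\mathcal L_\xi g$ with
\[
\xi=-\frac12\nabla^a(rZ)\,Y\partial_a+\frac Z{2r}Y^A\partial_A+\eta ZY\partial_x.
\]
On the wall $\xi^r=[-\frac12RZ'+(\eta-\frac12)FZ]Y$. By (\ref{W1}) and (\ref{psi}) this is exactly $\zeta Y$, so the perturbed wall lies at $r=R$. The tangential part of $\xi$ only relabels its points. With $B=Z'+\lambda Z/(2r)+(2\eta-1)H^2rZ$, the result is
\begin{eqnarray}
&&h_{tt}=fBY,\qquad h_{tx}=\eta f\dot ZY,\qquad h_{xx}=f(2\eta Z'-B)Y,\nonumber\\
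&&h_{tA}=0,\qquad h_{xA}=(\eta-1)fZY_A,\nonumber\\
&&h_{AB}=rZ\left\{D_AY_B+\left[\tfrac12\lambda+(2\eta-1)f\right]Y\Omega_{AB}\right\}.
\label{polg}
\end{eqnarray}
Both vectors $\xi$ are smooth at the center. No negative power of $f$ occurs in the frame components of (\ref{axg}) and (\ref{polg}).

To estimate these components, set $H=1$ and let $1/2\leq R<1$. The letter $C$ denotes absolute constants, and $\|\cdot\|$ is the norm of $L^2(0,X)$. Define
\[
[u]=\sup_{0<x\leq X}\left(\frac{\sqrt f\,|u|}{r^2}+\frac{|u'|}r\right).
\]
The addition theorem gives $|D^jY|\leq C\ell^{j+1/2}$ for $j\leq2$. For a single harmonic we thus have
\begin{equation}
|h^{\rm axial}|\leq C\ell^{7/2}[W],\qquad
|h^{\rm polar}|\leq C\ell^{5/2}\left([Z]+\sup|Z|+\sup|\dot Z|\right).
\label{h1}
\end{equation}

Let $u$ be regular, put $J=\|u'\|+\sup|Lu|$, and define $x_0\leq X$ by $r(x_0)=1/2$. From $|u|\leq\sqrt x\,\|u'\|$ and $\sqrt f=1/\cosh x$ we get $\sqrt f|u|/r^2\leq CJ$ for $x\geq x_0$. For $x\leq x_0$ we have
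\[
L(r^2)=f(\lambda-2+6r^2)\geq3.
\]
The functions $w_\pm=(4|u(x_0)|+\frac13\sup|Lu|)\,r^2\pm u$ therefore satisfy $Lw_\pm\geq0$, and they are nonnegative at $0$ and at $x_0$. Since $V>0$, they have no negative minimum. So $\sqrt f|u|/r^2\leq CJ$ holds everywhere, and consequently $|u''|=|Vu-Lu|\leq C\lambda J$.

As $u'(0)=0$, it follows that $|u'|\leq C\lambda Jr$ for $x\leq x_0$. For $x\geq x_0$, the interval $[x-x_0,x]$ contains a point where $|u'|\leq\|u'\|/\sqrt{x_0}$, and hence $|u'(x)|\leq C\lambda J$. Altogether,
\begin{equation}
[u]\leq C\lambda\left(\|u'\|+\sup|Lu|\right).
\label{lem}
\end{equation}

Now let $\mathcal A^2=\sum_k(1+\omega_k^2)^3a_k^2$. The inequality
\[
\sup u^2\leq2\|u\|\,\|u'\|\leq\langle u,u\rangle+Q(u,u)
\]
shows that $|Z|$, $|\dot Z|=|LW|$ and $|\ddot Z|=|LZ|$ are at most $\mathcal A$. Moreover $\|Z'\|^2\leq Q(Z,Z)\leq\mathcal A^2$ and $\|W'\|^2\leq Q(W,W)=\sum_k\dot q_k^2/\omega_k^2\leq\mathcal A^2$. By (\ref{h1}) and (\ref{lem}), each harmonic contributes at most $C\ell^{11/2}\mathcal A$ to $|h|$. We sum over harmonics by the Cauchy-Schwarz inequality, using $\sum_{\ell m}\ell^{-3}<\infty$, and restore $H$:
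\begin{equation}
\sup_{t\in\mathbb R,\ r\leq R}|h|^2\leq CH^3\sum_{\rm parities}\ \sum_{k,\ell,m}\ell^{14}\left(1+\frac{\omega_{k\ell}^2}{H^2}\right)^3a_{k\ell m}^2.
\label{bound}
\end{equation}
For $HR<1/2$ the same proof applies with $x_0=X$ and a constant depending on $HR$.

By uniform convergence, (\ref{bound}) extends to all amplitudes for which the right side is finite. This covers every smooth solution. Indeed $\phi$ is then smooth, so the energy of each $\partial_t^jZ$ decays faster than any power of $\ell$. All the sums $\sum\ell^j\omega_{k\ell}^ja_{k\ell m}^2$ are therefore finite.

Conversely, suppose that these sums are finite. The estimates above show that $\phi$ and all its derivatives along $\partial_t$ and the rotations are continuous. On each slice, (\ref{rw}) is an elliptic equation for $\phi$ with smooth coefficients and source $\ddot\phi$. It gives smoothness in the interior and all radial derivatives at the wall. The same holds for $W$, so $h$ is smooth. Finally, two smooth solutions with the same $Z$ have the same linearized curvature. On the simply connected cavity they therefore differ by $\mathcal L_\xi g$ \cite{Cal}. They also have the same $\zeta$ for $\ell\geq2$, so $\xi$ is tangent to the wall once a Killing field is subtracted. We have reached the main result.

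\medskip\noindent{\it For $0<s\leq1$ and every $0<R<1/H$, the smooth linear perturbations obeying (\ref{bc}) are, up to gauge, exactly the superpositions of the oscillators (\ref{osc}) with $\ell\geq2$ and rapidly decreasing amplitudes. They are determined by $Z$ and $\dot Z$ at $t=0$. All frequencies are real and nonzero, and the energy is positive. In the gauge (\ref{axg})--(\ref{polg}) the bound (\ref{bound}) holds, with one absolute constant for all $1/2\leq HR<1$.}

\medskip
The right side of (\ref{bound}) hides no divergence as $R\to1/H$. For fixed smooth data that vanish near the wall, all its terms are local integrals of the data, except those containing $\sum_k\dot q_k^2/\omega_k^2$. This sum equals $Q(W,W)=-\int W\dot Z\,dx$. By the Cauchy-Schwarz inequality it is at most $\int\dot Z^2V^{-1}dx$, which does not depend on $R$.

\section{An exact discrete spectrum for the Regge-Wheeler equation}

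The eigenfunctions follow from the factorization method \cite{IH}. Let $L_j$ be the operator $L$ for $\ell=j$, and put $A_j=j/r-\partial_x$ and $A_j^\dagger=j/r+\partial_x$. Then
\[
A_j^\dagger A_j=L_{j-1}+j^2H^2,\qquad A_jA_j^\dagger=L_j+j^2H^2.
\]
For $\omega>0$, the operator $A_j$ thus maps the regular solution for $\ell=j-1$ to a nonzero solution for $\ell=j$. The image is bounded at the center, hence regular. Therefore
\begin{equation}
Z_\omega(x)=\left(\frac\ell r-\partial_x\right)\cdots\left(\frac2r-\partial_x\right)\left(\frac1r-\partial_x\right)\sin\omega x.
\label{exact}
\end{equation}
For example, $\ell=2$ gives $Z_\omega=(3/r^2-H^2-\omega^2)\sin\omega x-(3\omega/r)\cos\omega x$. By (\ref{wall}), the frequencies $\omega_{k\ell}$ are precisely the positive roots of
\begin{equation}
RZ_\omega'(X)+\left(\mu-\rho R\omega^2\right)Z_\omega(X)=0,
\label{quant}
\end{equation}
with $\rho$ and $\mu$ given by (\ref{mu}). Each has degeneracy $2\ell+1$. Canonical quantization of (\ref{osc}) assigns to each mode the levels $\hbar\omega_{k\ell}(j+\frac12)$, $j=0,1,\dots$

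To locate the roots, we introduce the frequency measured by a clock on the wall and a geometric factor:
\[
\varpi_{k\ell}=\frac{\omega_{k\ell}}{\sqrt F},\qquad \Sigma=\frac R{X\sqrt F}=\frac{\sinh HX}{HX}>1.
\]
We have $V\geq\lambda F/R^2$, and $\|u'\|\geq\frac\pi{2X}\|u\|$ when $u(0)=0$. Hence
\[
\frac{R^2}F\,Q(u,u)\geq\left(\lambda+\frac{\pi^2}4\Sigma^2\right)\|u\|^2+\mu\rho\,u(X)^2.
\]
On the subspace $u(X)=0$, which has codimension one, $\pi^2/4$ can be replaced by $\pi^2$. Labeling the parities by $(a)$ and $(p)$, and writing $\mu_\ell$ for the polar value of $\mu$, the min-max principle gives
\begin{eqnarray}
&&\big(R\varpi^{(a)}_{k\ell}\big)^2\geq\lambda+\frac{\pi^2}4\Sigma^2\quad(k\geq0),\qquad
\big(R\varpi^{(p)}_{k\ell}\big)^2\geq\lambda+\pi^2\Sigma^2\quad(k\geq1),\label{low1}\\
&&\big(R\varpi^{(p)}_{0\ell}\big)^2\geq\min\left\{\mu_\ell,\ \lambda+\frac{\pi^2}4\Sigma^2\right\}.\label{low2}
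\end{eqnarray}
In particular, every mode at every radius satisfies
\begin{equation}
\varpi_{k\ell}>\frac{\sqrt{\ell(\ell+1)}}R>\sqrt6\,H.
\label{gap}
\end{equation}

For an upper bound on the fundamental polar mode we use trial functions, together with $\langle u,u\rangle\geq\rho\,u(X)^2$. The regular solution with $\omega=0$ has $Q(u,u)=(y(0)+\mu_\ell)u(X)^2/R$. By (\ref{ybound}), it gives at every radius
\begin{equation}
\ell(\ell+1)<\big(R\varpi^{(p)}_{0\ell}\big)^2\leq(\ell+1)^2+3.
\label{two}
\end{equation}
Near the horizon a better choice is $u=x$, for which $\int_0^XVx^2dx\leq\pi^2\lambda/(6H)$. Also, for $HR\geq1/2$ we have $F\leq3/4$ and so $\mu_\ell-\lambda\leq12/5<\pi^2/4$. The minimum in (\ref{low2}) is then $\mu_\ell$, and
\begin{equation}
\mu_\ell\leq\big(R\varpi^{(p)}_{0\ell}\big)^2\leq\mu_\ell+\frac1{HX}+\frac{\pi^2\lambda}{6(HX)^2}\qquad\left(\tfrac12\leq HR<1\right).
\label{sharp}
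\end{equation}
As $R\to1/H$ we have $F\to0$, while $X$ and $\Sigma$ diverge. Equations (\ref{mu}), (\ref{low1}) and (\ref{sharp}) lead to the following conclusion.

\medskip\noindent{\it As the wall tends to the cosmological horizon, exactly one mode for each $(\ell,m)$ keeps a finite proper frequency. It is the fundamental polar mode, and}
\begin{equation}
\lim_{R\to1/H}\varpi^{(p)}_{0\ell}=H\sqrt{\ell(\ell+1)\left[1+\frac s{(\ell-1)(\ell+2)}\right]},\qquad\ell\geq2.
\label{limit}
\end{equation}

\medskip
For large $\ell$, the right side of (\ref{limit}) is $H[\ell+\frac12+O(1/\ell)]$. The level spacing thus tends to $H$, whatever the value of $s$. A real branch with almost uniform spacing set by $\Lambda$ was also the main feature of the spectrum in \cite{V}, where the asymptotic spacing is $H(2/\sqrt{15}-1/3)^{1/2}$. The two branches are different, however. Ours is polar and solves the untruncated equations. It also refers to the clock on the wall: for the central observer these frequencies are redshifted by $\sqrt F$.

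\section{Conclusions and final remarks}

With the boundary condition (\ref{bc}), linear GW in a de Sitter cavity form a complete set of harmonic oscillators, for both parities and for every radius below the horizon. Their frequencies are given exactly by (\ref{quant}), obey the gap (\ref{gap}), and have the horizon limit (\ref{limit}). The bound (\ref{bound}) extends the perturbative regime of \cite{V} to polar modes, to low frequencies and to orthonormal components. None of the growing modes of Dirichlet and conformal walls \cite{AKMS,AGM,SH} is present.

The mechanism can be read from (\ref{dK}). The variation of the mean curvature contains that of $\varepsilon$ and that of the intrinsic curvature. The first cancels the term that destabilizes a large Dirichlet wall. The second gives the conformal factor a negative kinetic energy in (\ref{E}). Condition (\ref{bc}) keeps the first and omits the second.

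All our statements concern the linearized equations inside the wall. Although (\ref{bc}) is defined nonlinearly near the background, we have not proved nonlinear well-posedness, and we propose no material model for the wall. The powers in (\ref{bound}) have not been optimized. When $\alpha\beta>0$, section 3 proves that growth or non-positive energy occurs, without deciding which. The region between the wall and the horizon, and a cavity containing a black hole, require a separate analysis.

\end{document}
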